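\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Resetting induced multimodality: exact phase diagram and unlimited number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that Poissonian resetting to a single point can add a mode to the stationary state of a confined L\'evy flight. We treat this effect rigorously. For Cauchy noise in the quartic potential we find the stationary density for every resetting rate $r$ and prove the complete phase diagram. There are exactly three modes for $0<r<r_c$ and one for $r\geqslant r_c$, where $r_c$ solves an explicit equation and $0.40<r_c<0.42$. The bimodal phase reported for small positive rates does not exist. We then show that there is no limit to the number of modes that resetting can create. For every stability index $0<\alpha<2$ we construct a smooth convex potential whose stationary state is unimodal without resetting and has infinitely many modes, of unbounded contrast, for every $r>0$.
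\end{abstract}

\maketitle

\textbf{A particle that is repeatedly returned to the bottom of a potential well might be expected to gain at most one new preferred position, the bottom itself. Under L\'evy noise this expectation fails. Long jumps carry the particle up the walls of the well, and resetting removes it before it has slid back. We show that this can split a single peak into infinitely many, even in a convex well. For the standard example, the Cauchy quartic oscillator, we determine the number of peaks at every resetting rate.}

\section{Introduction}

Stationary states of overdamped systems driven by L\'evy noise need not resemble the potential. The best known example is the quartic well, in which Cauchy noise produces a bimodal density \cite{chechkin2003,chechkin2004}. Simulations of tailored single-well potentials show still more modes, located where a steep part of the potential meets a flat one \cite{capala2019}. Conversely, one can prescribe the stationary density and compute the force that produces it \cite{eliazar2003,garbaczewski2009}.

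Stochastic resetting \cite{evans2011,evans2020} is another source of non-equilibrium stationary states. These are known explicitly for Brownian motion in simple potentials \cite{pal2015} and for free L\'evy flights, where the density is singular at the resetting point \cite{stanislavsky2021,dibello2025}. Recent rigorous work concerns free or reflected L\'evy processes \cite{budnik2026,palmowski2026}.

Pogorzelec and Dybiec \cite{pogorzelec2023} combined L\'evy noise, an anharmonic potential and resetting. From histograms for the Cauchy quartic oscillator they reported two modes for resetting rates $r<0.02$, three for $0.02<r<0.4$, and one for $r\geqslant0.4$. In a piecewise quartic potential they saw the number of modes rise from four to five. They named the difficulty of locating the transitions as the main limitation of this approach. Capa{\l}a \cite{capala2025} later found up to five modes, again numerically, for Gaussian noise with resetting to the top of a barrier. We know of no exact solution or proved mode count for these models.

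Here we solve the quartic problem and prove its phase diagram, which differs from the simulated one. We then show that the gain of one mode observed in Ref.~\onlinecite{pogorzelec2023} can be replaced by a gain of infinitely many, starting from a unimodal state in a convex potential. The model is defined in Sec.~\ref{sec:model} and the results are presented in Sec.~\ref{sec:results}. The appendices contain the proofs.

\section{Model\label{sec:model}}

We consider the Langevin equation
\begin{equation}
\frac{dx}{dt}=-V'(x)+\xi_\alpha(t).
\label{eq:langevin}
\end{equation}
The potential is smooth, even and convex, with $V'(x)>0$ for $x>0$. The noise is the formal derivative of the symmetric stable process with characteristic function $e^{-t|k|^\alpha}$, $0<\alpha<2$. Its generator $\Lambda=\partial^\alpha/\partial|x|^\alpha$ has the Fourier symbol $-|k|^\alpha$. Equivalently,
\begin{equation}
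\Lambda f(x)=c_\alpha\int_0^\infty\frac{f(x+u)+f(x-u)-2f(x)}{u^{1+\alpha}}\,du
\label{eq:generator}
\end{equation}
with a constant $c_\alpha>0$.

The particle is reset to the origin at the times of a Poisson process with rate $r$. For $r>0$ the stationary state is unique and symmetric. It is the distribution of the solution of Eq.~(\ref{eq:langevin}), started at $0$, at an independent exponential time with mean $1/r$. We write $X$ for the stationary position and $p_r$ for its density, which obeys
\begin{equation}
(V'p_r)'+\Lambda p_r-rp_r+r\delta(x)=0.
\label{eq:fp}
\end{equation}
More precisely, Dynkin's formula gives
\begin{equation}
\left\langle \Lambda f(X)-V'(X)f'(X)+r[f(0)-f(X)]\right\rangle=0
\label{eq:weak}
\end{equation}
for every smooth $f$ that is constant outside a bounded interval.

A mode is a local maximum of the density or a point where it diverges. A mode has contrast at least $\Gamma$ if it is the maximum over an interval at both ends of which the density is at least $\Gamma$ times smaller.

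\section{Results\label{sec:results}}

We start with $V(x)=x^4/4$ and $\alpha=1$. On functions analytic in a half-plane, Cauchy noise acts as an imaginary drift. This fact is familiar from the theory of phase oscillators \cite{cestnik2022}. We apply it to the Stieltjes transform
\begin{equation}
G(z)=\left\langle\frac1{X-z}\right\rangle,\qquad \im z>0,
\end{equation}
which is used in a similar way for free diffusions with polynomial drift \cite{kargin2011}. The function $f(x)=1/(x-z)=i\int_0^\infty e^{-ik(x-z)}dk$ satisfies $\Lambda f=-if'$. Inserting it into Eq.~(\ref{eq:weak}), expanding $X^3$ about $z$ and using $\langle X\rangle=0$, we get
\begin{equation}
[(z^3+i)G]'+2z=r\,(G+1/z).
\label{eq:G}
\end{equation}
Hence $U(z)=-(z^3+i)G(z)-z^2$ solves
\begin{equation}
(z^3+i)U'=r\,(U-i/z).
\label{eq:U}
\end{equation}
Only one solution is finite at $z=i$, see Appendix~\ref{app:solution}. For $x>0$ it reads
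\begin{equation}
U(x)=e^{r\Theta(x)}\left\{K+r\left[\frac{i\pi}2-\ln x-I(x)\right]\right\},
\label{eq:solution}
\end{equation}
where
\begin{align}
\Theta(z)&=\int_0^z\frac{d\zeta}{\zeta^3+i},\\
I(z)&=\int_0^z\left[\frac{i\,e^{-r\Theta(\zeta)}}{\zeta^3+i}-1\right]\frac{d\zeta}{\zeta},\label{eq:I}\\
K&=1+r\int_0^1\left[\frac{e^{-r\Theta(iy)}}{1+y+y^2}-1\right]\frac{dy}y .\label{eq:K}
\end{align}
The inversion formula $\pi p_r=\im G$ gives the stationary state
\begin{equation}
p_r(\pm x)=\frac{x^2+\re U(x)-x^3\im U(x)}{\pi(1+x^6)}.
\label{eq:density}
\end{equation}
As $r\to0$ we have $U\to1$ and recover the known density \cite{chechkin2003} $p_0=1/[\pi(x^4-x^2+1)]$.

The phase diagram is as follows. It is proved in Appendices~\ref{app:modes} and~\ref{app:rate}.

\medskip\noindent\textbf{Result 1.} \emph{Let $V=x^4/4$ and $\alpha=1$. For every $r>0$ the origin is a mode, with
\begin{equation}
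\pi p_r(x)=-r\ln|x|+K+o(1),\qquad x\to0.
\label{eq:log}
\end{equation}
There is a rate $r_c$, with $0.40<r_c<0.42$, such that:}

\emph{(a) For $0<r<r_c$ there are exactly three modes. On $x>0$ the only critical points are one minimum $x_-\in(\sqrt{r/2},\sqrt r)$ and one maximum, both nondegenerate.}

\emph{(b) For $r\geqslant r_c$ the density is strictly decreasing on $x>0$.}

\emph{(c) At $r=r_c$ there is a single horizontal inflection point $x_c>0$. The pair $(x_c,r_c)$ is the only solution, in the region $0<r/2\leqslant x^2\leqslant r\leqslant1/2$, of}
\begin{equation}
U(x)=\frac{r-x^2-2x^8+ix\,(8x^4-7rx^2+r^2)}{x^2(3x^2-r)^2}.
\label{eq:critical}
\end{equation}

The rate $r_c$ is close to the simulated value \cite{pogorzelec2023} $0.4$, although the state at $r=0.4$ is still trimodal. The transition reported at $r\approx0.02$ is absent, because bimodality holds only at $r=0$. The central peak is nevertheless easy to miss. As $r\to0$, its half-width and its mass above the level of the neighboring minima are
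\begin{equation}
x_-\sim\sqrt{\frac r2},\qquad
\int_{-x_-}^{x_-}[p_r(x)-p_r(x_-)]\,dx\sim\frac{(2r)^{3/2}}{3\pi}.
\label{eq:small}
\end{equation}
At $r=0.02$ the last expression is below $10^{-3}$.

The main difficulty in the proof is to exclude further transitions at any rate. We examine a unimodal density whose slope vanishes somewhere. Writing it as a mixture of uniform densities confines this situation to $r<1/2$. In that range we show that increasing $r$ always removes the flat point.

We now turn to other potentials and to arbitrary $\alpha$. For Gaussian noise ($\Lambda=\partial_x^2$), integration of Eq.~(\ref{eq:fp}) gives $p_r'=-V'p_r-r\int_x^\infty p_r<0$ for $x>0$. Resetting to the bottom of a symmetric well then never creates a second mode. For every $\alpha<2$ the opposite extreme occurs, as we prove in Appendix~\ref{app:convex}.

\medskip\noindent\textbf{Result 2.} \emph{Let $0<\alpha<2$.}

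\emph{(a) There is a smooth even potential with $V''>0$ whose stationary density without resetting satisfies $p_0'<0$ on $x>0$, while for every $r>0$ the density $p_r$ has an infinite sequence of modes whose contrasts tend to infinity.}

\emph{(b) Let $N$, $\Gamma$ and $0<r_1<r_2$ be given. There is a smooth even potential with $V''>0$ and $p_0'<0$ on $x>0$, and with $V(x)/x^4$ between two positive constants for large $|x|$, such that $p_r$ has at least $N$ modes of contrast at least $\Gamma$ for all $r\in[r_1,r_2]$.}
\medskip

The force in these potentials rises steeply near widely separated points $R_j$. It is much weaker than the harmonic force just below $R_j$ and much stronger above. A particle that jumps beyond $R_j$ returns quickly to $R_j$ and then moves on slowly. Without resetting it eventually crosses the whole slow region, so the density has a step but no peak. With resetting it is removed while still close to $R_j$. The slow region is emptied and the step becomes a peak.

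Accumulation where a steep slope meets a flat one was described in Refs.~\onlinecite{chechkin2004,capala2019,capala2025}. What is new here is that the potential can be chosen so that none of these peaks exists until resetting is switched on.

\section{Summary and conclusions}

The Cauchy quartic oscillator with Poissonian resetting is solvable by quadratures. Its stationary state is bimodal at $r=0$, trimodal for $0<r<r_c$ and unimodal for $r\geqslant r_c$. There is a single transition at positive rate, and it is determined by Eq.~(\ref{eq:critical}).

In general, the number of modes without resetting puts no upper bound on the number with resetting. For every non-Gaussian symmetric stable noise, one resetting point and an arbitrarily small rate can turn one mode into infinitely many in a convex well. These modes are sharp, but they lie far in the tails and carry little probability. The exact phase diagram of the quartic well for $\alpha\neq1$, or for non-Poissonian resetting, remains open.

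\section*{Data availability}
No data were generated and no simulations were performed.

\appendix

\section{Stationary state\label{app:solution}}

\emph{Tail bound.} The following estimate holds for all potentials and all $\alpha$ of Sec.~\ref{sec:model}. Take a smooth even $f$, nondecreasing on $x>0$, equal to $4x^2$ for $|x|\leqslant1$ and constant for $|x|\geqslant2$. Insert $f(x/\ell)$ into Eq.~(\ref{eq:weak}). The noise term is at most $C\ell^{-\alpha}$. Moreover, $f$ and $xf'$ are nonnegative everywhere and at least $1$ for $1/2\leqslant|x|\leqslant1$. Summing over $\ell=2R,4R,\dots$ gives
\begin{equation}
\left\langle\left[r+\frac{V'(X)}X\right]\mathbf 1_{|X|\geqslant R}\right\rangle\leqslant CR^{-\alpha}.
\label{eq:tail}
\end{equation}
Here and below, $C$ denotes constants that depend only on $\alpha$.

\emph{Solution for the quartic well.} For $V=x^4/4$, Eq.~(\ref{eq:tail}) shows that $\langle X^2\rangle<\infty$. Multiply $1/(x-z)$ by a smooth cutoff at scale $n$. The resulting functions $f_n$ converge uniformly with two derivatives, and $x^3f_n'=O(1+|x|)$ uniformly in $n$. Dominated convergence then justifies Eq.~(\ref{eq:G}).

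Equation~(\ref{eq:U}) is linear and has no singular points on the real axis except $0$. Thus $U$ and $G$ continue analytically across $x\neq0$, and $X$ has the analytic density $\im G/\pi$ there. Integrating Eq.~(\ref{eq:U}) in the first quadrant gives Eq.~(\ref{eq:solution}) with some constant $K$. On the segment $z=iy$, $0<y<1$, this means
\[
e^{-r\Theta(iy)}U(iy)=K-r\ln y-rI(iy),
\]
where $\Theta(iy)=\int_0^y d\eta/(1-\eta^3)$. As $y\to1$ the left side tends to zero, so $K=rI(i)$. The identity
\[
\frac1{y(1-y^3)}=\frac1{1-y^3}+\frac1{y(1+y+y^2)}
\]
turns this into Eq.~(\ref{eq:K}). Since $yG(iy)\to0$ as $y\to0$, there is no atom at the origin. Equations~(\ref{eq:density}) and~(\ref{eq:log}) follow, and $p_r(x)$ is jointly smooth in $x>0$ and $r$.

\emph{Bounds on $U$.} Let $\dot Z=Z^3+i$ with $Z(0)=x>0$. Then $W=i/Z=a+ib$ satisfies $\dot W=1/W-W^2$ and $W(0)=i/x$. With $\rho=|W|$,
\begin{align*}
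\dot a&=a/\rho^2-a^2+b^2,\qquad \dot b=-b\,(1/\rho^2+2a),\\
\rho\dot\rho&=(a^2-b^2)/\rho^2-a\rho^2 .
\end{align*}
Initially $\dot a>0$. While $a>0$, $b$ is positive and decreasing, and $\dot\rho\leqslant0$ whenever $\rho\geqslant1$. Hence $\rho\leqslant\rho_*=\max(1,1/x)$ and $\dot a\geqslant a(\rho_*^{-2}-a)$. So $a$ stays positive and is bounded away from zero for $t\geqslant1$. For those times $Z$ stays in a compact subset of the upper half-plane. By Eq.~(\ref{eq:U}), $\frac d{dt}[e^{-rt}U(Z)]=-re^{-rt}W$, and therefore
\begin{equation}
U(x)=r\int_0^\infty e^{-rt}W(t)\,dt=\int_0^\infty e^{-u}W(u/r)\,du .
\end{equation}
Consequently, for all $x>0$,
\begin{equation}
\re U>0,\qquad 0<\im U<1/x,\qquad \partial_r\im U\geqslant0 .
\label{eq:b1}
\end{equation}
For $x\leqslant1$ we also have
\begin{equation}
\re U\leqslant\frac1x,\qquad \partial_r\re U\geqslant-\frac1{erx}.
\label{eq:b2}
\end{equation}
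The last bound follows from $\partial_r\re U=\int_0^\infty(1-rt)e^{-rt}a\,dt$, together with $0\leqslant a\leqslant1/x$ and $\int_{1/r}^\infty(rt-1)e^{-rt}dt=1/(er)$. Equations~(\ref{eq:density}) and~(\ref{eq:b1}) show that $p_r>0$.

\section{Number of modes in the quartic potential\label{app:modes}}

For $x>0$ put
\begin{gather*}
v=\pi p_r,\qquad T=\int_x^\infty v,\qquad S=rT+2x^3v,\\
D=3x^2-r,\qquad \psi=\frac{r-x^2}{x^2D^2}.
\end{gather*}
Equation~(\ref{eq:G}) says that $U'=-r(G+1/x)$. Since $\im U(0^+)=\pi r/2$, we get
\begin{equation}
\im U=rT,\qquad \re G=-rT-x^3v .
\label{eq:ReG}
\end{equation}
Differentiating Eq.~(\ref{eq:density}) now gives
\begin{equation}
(1+x^6)v'=\frac{2x^2-r}x-DS=-x-D\Big(S-\frac1x\Big).
\label{eq:slope}
\end{equation}
Equation~(\ref{eq:density}) also gives
\begin{equation}
S=\frac{2x^5+(1-x^6)\im U+2x^3\re U}{1+x^6},
\label{eq:S}
\end{equation}
so Eqs.~(\ref{eq:b1}) and~(\ref{eq:b2}) imply
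\begin{equation}
S-1/x\leqslant2x^2\qquad(x\leqslant1).
\label{eq:Sbound}
\end{equation}
Where $D\neq0$ we define
\begin{equation}
Q=\frac{(1+x^6)v'}D=\frac1x-\frac xD-S .
\label{eq:Q}
\end{equation}
Since $(1/x-x/D)'=(6x^2-r)\psi$ and $T'=-v$,
\begin{equation}
Q'=(6x^2-r)(\psi-v)-2x^3v' .
\label{eq:Qprime}
\end{equation}

\emph{Step 1: small and large $x$.} If $x\leqslant1$ and $D<0$, Eqs.~(\ref{eq:slope}) and~(\ref{eq:Sbound}) give
\[
(1+x^6)v'\leqslant-x\,[1-2x(r-3x^2)].
\]
So $v'<0$ near $x=0$, locally uniformly in $r>0$. Also $2x(r-3x^2)\leqslant\frac49r^{3/2}$, and for $r/3\leqslant x^2\leqslant r/2$ the first form of Eq.~(\ref{eq:slope}) is negative because $S>0$. Hence
\begin{equation}
v'<0\quad\text{for } x^2\leqslant r/2,\ r\leqslant1 .
\label{eq:inner}
\end{equation}
Next, for any $r$, if $v'<0$ on $(0,\sqrt r)$ then $v'<0$ on $(0,\infty)$. Indeed, a first zero with $x^2\geqslant r$ would have $Q'\geqslant0$. But there $\psi\leqslant0<v$, so Eq.~(\ref{eq:Qprime}) gives $Q'<0$.

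It follows that the set
\[
\mathcal U=\{r>0:\ v'<0\text{ on }(0,\infty)\}
\]
is open, since membership is locally decided on a compact interval of $x$.

\emph{Step 2: $1\in\mathcal U$.} Let $r=1$. By Step 1 it suffices to consider $x^2=\frac12+t$ with $0\leqslant t\leqslant\frac12$. Equation~(\ref{eq:S}) gives $S\geqslant2x^5/(1+x^6)$. Therefore
\begin{align*}
-xD(1+x^6)Q&\geqslant4x^8-x^6-2x^2+1\\
&=\tfrac18-\tfrac34t+\tfrac92t^2+7t^3+4t^4>0,
\end{align*}
because the quadratic part has negative discriminant.

\emph{Step 3: at most two critical points for $r\leqslant1/2$.} On $r/2\leqslant x^2\leqslant r$ we have $0<D\leqslant2x^2$. The factor $1/(x^2D^2)$ in $\psi$ decreases, so $\psi'\leqslant-2/(xD^2)\leqslant-1/(2x^5)$. Equations~(\ref{eq:slope}) and~(\ref{eq:Sbound}) give $-v'\leqslant x+4x^4$. As $x^2\leqslant1/2$,
\begin{equation}
(\psi-v)'\leqslant-\frac1{2x^5}+x+4x^4<0 .
\label{eq:monotone}
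\end{equation}
For $x^2\geqslant r$ we have $\psi-v<0$. Let $\omega>0$ solve $\omega'/\omega=2x^3D/(1+x^6)$. Then Eq.~(\ref{eq:Qprime}) becomes
\begin{equation}
(\omega Q)'=\omega\,(6x^2-r)(\psi-v).
\label{eq:omega}
\end{equation}
So on $[\sqrt{r/2},\infty)$ the derivative of $\omega Q$ is positive before some point $x_*<\sqrt r$ and negative after it. The first range may be empty.

By Eq.~(\ref{eq:inner}), $\omega Q$ starts negative. It also ends negative, because $v$ is positive and integrable. Thus $v'$ has no zero if $Q(x_*)<0$, and only the zero $x_*$ if $Q(x_*)=0$. If $Q(x_*)>0$, it has exactly two zeros. They are simple and lie on either side of $x_*$.

\emph{Step 4: marginal rates are below $1/2$.} Call $r>0$ marginal if $v'\leqslant0$ on $(0,\infty)$ and $v'(x)=0$ at some $x>0$. At this point $v''=0$ as well. Equation~(\ref{eq:slope}) shows that $D\neq0$, so $Q=Q'=0$.

We use Khintchine's representation of unimodal distributions \cite{feller1971}. The density $p_r$ is the mixture of uniform densities on $[-y,y]$ with respect to the probability measure $\mu(dy)=-\frac2\pi yv'(y)\,dy$ on $y>0$. Hence
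\[
G'(z)=\int\frac{\mu(dy)}{z^2-y^2},\qquad G''(z)=-2z\int\frac{\mu(dy)}{(z^2-y^2)^2}.
\]
The density of $\mu$ vanishes to second order at $x$. We may therefore let $z=x+i\epsilon\to x$ by dominated convergence. On the other hand, Eq.~(\ref{eq:ReG}) gives $\re G'=-Dv$ and $\re G''=-6xv$ at this point. Write $\chi=x^2/(x^2-y^2)$ and denote $\mu$-averages by a bar. Then
\begin{equation}
\overline\chi=-Dx^2v,\qquad \overline{\chi^2}=3x^4v .
\end{equation}
Since $\chi<0$ or $\chi>1$, we always have $\chi^2>\chi$. This gives $6x^2>r$, and Eq.~(\ref{eq:Qprime}) then forces $v=\psi$.

Put $s=x^2/r$. From $\psi=v>0$ we get $s<1$. The equations $v=\psi$ and $Q=0$ read
\begin{equation}
x^4v=\frac{s(1-s)}{(3s-1)^2},\qquad xrT=\frac{8s^2-7s+1}{(3s-1)^2}.
\label{eq:touch}
\end{equation}
In particular,
\[
\overline\chi=-\frac{1-s}{3s-1},\qquad\overline{\chi^2}=\frac{3s(1-s)}{(3s-1)^2}.
\]
The inequality $\overline\chi^{\,2}\leqslant\overline{\chi^2}$ gives $s\geqslant1/4$. The polynomial $8s^2-7s+1$ is negative on $[1/4,2/3]$, while $T>0$. Hence $2/3<s<1$.

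By Eq.~(\ref{eq:touch}), the $\mu$-probability of $y>x$ equals
\[
P=\frac2\pi(T+xv)=\frac{4s(2s-1)^2}{\pi x^3(3s-1)^2}.
\]
The variable $1-\chi$ has positive mean $2s/(3s-1)$ and is positive only for $y>x$. The Cauchy--Schwarz inequality therefore gives
\[
P\geqslant\frac{(1-\overline\chi)^2}{1-2\overline\chi+\overline{\chi^2}}=\frac{4s^2}{5s-1}.
\]
Finally, $s(3s-1)^2-4(2s-1)^2=(1-s)^2(9s-4)>0$. Combining the last three relations yields $\pi x^3\leqslant(5s-1)/4$. Thus
\[
\pi r^{3/2}\leqslant\frac{5s-1}{4s^{3/2}}<1.08<\frac{\pi}{2^{3/2}},
\]
where we used that the fraction decreases for $s\geqslant2/3$. So $r<1/2$.

\emph{Step 5: direction of the transition.} At the same point, $0<D<2x^2$ and $x^2<r<1/2$. Equations~(\ref{eq:Q}), (\ref{eq:S}), (\ref{eq:b1}) and~(\ref{eq:b2}) give
\[
\partial_rQ=-\frac x{D^2}-\partial_rS<-\frac1{4x^3}+\frac2{e(1+x^6)}<0 .
\]
The last inequality holds because $8x^3/(1+x^6)<2.52<e$ for $x^2<1/2$. Hence, at a marginal rate, $\partial_rv'<0$ at every zero of $v'$. By Step 1 and compactness, $r+\epsilon\in\mathcal U$ and $r-\epsilon\notin\mathcal U$ for all small $\epsilon>0$.

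\emph{Step 6: conclusion.} Every positive boundary point of $\mathcal U$ is marginal. By Step 5, no component of $\mathcal U$ has a finite right end. With Step 2 this gives $\mathcal U=(r_c,\infty)$. We have $r_c>0$, because $v'\to\pi p_0'>0$ on $(0,1/\sqrt2)$ as $r\to0$.

By Step 5, $r_c$ is the only marginal rate, and by Step 4 it is below $1/2$. For $r<r_c$ the slope $v'$ must therefore be positive somewhere. Step 3 now gives parts (a) and (b) of Result 1.

By Eqs.~(\ref{eq:density}) and~(\ref{eq:ReG}), Eq.~(\ref{eq:critical}) is equivalent to Eq.~(\ref{eq:touch}), that is, to $v=\psi$ and $Q=0$. In the stated region these equations say that $x=x_*$ and that $r$ is marginal. This proves part (c).

Finally, for $x^2\leqslant r\to0$, Eqs.~(\ref{eq:S}) and~(\ref{eq:b2}) and the bound $\im U\leqslant\pi r/2$ give $S=O(r)$. So $-xv'=r-2x^2+O(r^{5/2})$ by Eq.~(\ref{eq:slope}). The mass in Eq.~(\ref{eq:small}) equals $-\frac2\pi\int_0^{x_-}xv'\,dx$, and both asymptotic formulas follow.

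\section{Bounds on the critical rate\label{app:rate}}

It is enough to evaluate Eq.~(\ref{eq:solution}) at the single point $x=0.56$. The alternating series for $\Theta$ give, to the digits shown,
\begin{align*}
\Theta&=\Big(\frac{x^4}4-\frac{x^{10}}{10}+\dots\Big)-i\Big(x-\frac{x^7}7+\dots\Big)\\
&=0.02429-0.55757\,i .
\end{align*}

The function $g(y)=e^{-r\Theta(iy)}/(1-y^3)=\sum g_ny^n$ satisfies $[(1-y^3)g]'=-rg$. Hence
\[
g_n=g_{n-3}-\frac rn\,g_{n-1},\qquad I(x)=\sum_{n\geqslant1}\frac{g_n(-ix)^n}n,
\]
with $g_0=1$ and $g_{-1}=g_{-2}=0$. For $r=0.40$ and $r=0.42$ the first seven coefficients have modulus at most $1$. By induction $|g_n|\leqslant n/7$ for $n\geqslant7$. So the sum $I_7$ of the first seven terms differs from $I$ by at most $x^8/[7(1-x)]<0.0032$.

In Eq.~(\ref{eq:K}) we use $0\leqslant1-e^{-r\Theta(iy)}\leqslant r\sum_{n\geqslant0}y^{3n+1}/(3n+1)$, and $1+y+y^2\geqslant3y$ in the terms with $n\geqslant1$. Since $\pi/(3\sqrt3)+\pi^2/162<2/3$, we obtain
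\[
1-k_0r-\tfrac23r^2\leqslant K\leqslant1-k_0r,
\]
where $k_0=\frac12\ln3+\pi/(6\sqrt3)=0.85160\ldots$

Put
\[
B=r\Big(\frac{i\pi}2-\ln x-I_7\Big),\qquad E_k=\frac{(1+ix^3)^ke^{r\Theta}}{1+x^6}.
\]
Equations~(\ref{eq:density}) and~(\ref{eq:S}) become
\begin{align*}
v&=0.3042+\re[E_1(K+B)],\\
S&=0.1069+\im[E_2(K+B)].
\end{align*}
With the following values, truncation and rounding together cause errors below $0.002$.
\begin{center}
\begin{tabular}{c|c|c}
 & $r=0.40$ & $r=0.42$\\\hline
$I_7$ & $-0.0299+0.2792i$ & $-0.0317+0.2901i$\\
$B$ & $0.2439+0.5166i$ & $0.2569+0.5379i$\\
$K$ & $[0.552,\,0.660]$ & $[0.524,\,0.643]$\\
$E_1$ & not needed & $0.9932-0.0600i$\\
$E_2$ & $1.0019+0.1255i$ & $1.0038+0.1144i$\\
$1/x-x/D$ & $0.7502$ & $0.7104$\\
$\psi$ & not needed & $1.2509$
\end{tabular}
\end{center}

For $r=0.40$ we find $S<0.741$, so $Q>0$ and $v'>0$. Hence $r_c>0.40$.

For $r=0.42$ we find $S>0.733$ and $1.105<v<1.235$. So $Q<-0.02$ and $0<\psi-v<0.15$. The bound in Eq.~(\ref{eq:monotone}) is below $-3$ for $x^2\leqslant0.42$. Therefore $0.56<x_*<0.61$ and $\int_{0.56}^{x_*}(\psi-v)\,dx<0.15^2/6$. Normalize $\omega(0.56)=1$. On this interval $\omega<1.03$ and $6x^2-r<2.1$. Equation~(\ref{eq:omega}) gives
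\[
(\omega Q)(x_*)<-0.02+1.03\cdot2.1\cdot0.15^2/6<0 .
\]
By Step 3, $0.42\in\mathcal U$. Hence $r_c<0.42$.

\section{Convex potentials with many modes\label{app:convex}}

Following the idea of Ref.~\onlinecite{eliazar2003}, we first choose the density without resetting and then compute the force. For an even function $q$ put $J[q](x)=-\int_0^x\Lambda q$. A positive $q$ solves Eq.~(\ref{eq:fp}) with $r=0$ if $V'=J[q]/q$.

Let $h$ be the stable density with characteristic function $e^{-|k|^\alpha/\alpha}$. It is stationary in the harmonic potential, so $J[h]=xh$. We use the following standard properties \cite{zolotarev1986}. The function $h$ is smooth and comparable to $(1+|x|)^{-1-\alpha}$, and $h^{(k)}=O(|x|^{-1-\alpha-k})$. Moreover, $h'<0$ on $x>0$, and $xh'/h\to-1-\alpha$ as $x\to\infty$.

\emph{Step 1: an estimate for $J$.} Let $\nu$ be even, with
\begin{equation}
|\nu^{(k)}(y)|\leqslant L(1+|y|)^{-1-\alpha-k},\qquad k=0,1,2 .
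\label{eq:symbol}
\end{equation}
Split the integral~(\ref{eq:generator}) at $u=(1+|y|)/2$. Bound the inner part using $\nu''$, and the outer part using $\int|\nu|$ and $|\nu(y)|$. This gives the first of the estimates
\begin{equation}
|\Lambda\nu|\leqslant\frac{CL}{(1+|y|)^{1+\alpha}},\qquad
|J[\nu]|\leqslant\frac{CL\,|y|}{(1+|y|)^{1+\alpha}} .
\label{eq:flux}
\end{equation}
The second follows by integration, because $\int_0^\infty\Lambda\nu=0$ and so also $J[\nu](y)=\int_y^\infty\Lambda\nu$.

\emph{Step 2: the potential.} For each integer $j\geqslant4$ fix a smooth, even, positive function $m_j$, equal to $1$ near $0$ and near infinity, such that $ym_j'/m_j\leqslant1/2$ and
\[
m_j=j^2\text{ on }[\tfrac12,1],\qquad m_j=j^{-2}\text{ on }[1+\tfrac1j,\,j].
\]
Such a function exists, because it may fall arbitrarily fast and its two rises may be spread over long ranges of $\ln y$. Define
\[
m(x)=\prod_jm_j(x/R_j),\qquad q=hm .
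\]
We let $R_j$ grow so fast that $(R_j/j)^\alpha\geqslant j$ and that, on $x>0$, the factors differ from $1$ only within disjoint intervals, which move off to infinity and on which $xh'/h<-1$. Then $q'<0$ on $x>0$.

We have
\[
q(x)=h(x)+\sum_jR_j^{-1-\alpha}\nu_j(x/R_j),
\]
where $\nu_j(y)=R_j^{1+\alpha}h(R_jy)[m_j(y)-1]$. Each $\nu_j$ obeys Eq.~(\ref{eq:symbol}) with a constant $L_j$ that does not depend on $R_j\geqslant1$. By enlarging the $R_j$ we can make $\epsilon=\sum_jL_jR_j^{-\alpha}$ as small as we wish. The sum for $q$ is locally finite and converges in $L^1$, so $J[q]$ is smooth and can be computed term by term. Rescaling Eq.~(\ref{eq:flux}) gives
\[
J[q]=xh+F,\qquad |F|\leqslant C\epsilon|x|h,\qquad |F'|\leqslant C\epsilon h .
\]
We set
\begin{equation}
V'=\frac{J[q]}q=\frac Am,\qquad A=x+\frac Fh .
\end{equation}
Since $xh'/h$ is bounded, $|A'-1|\leqslant1/4$ for small $\epsilon$. For $x>0$ this gives $\frac34x\leqslant A\leqslant\frac54x$ and $xA'/A\geqslant\frac35>xm'/m$. Also $V''(0)=A'(0)>0$. So $V''>0$ everywhere.

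A probability measure that annihilates the generator of a well-posed martingale problem on $C_c^\infty$ is stationary (Echeverr\'ia's theorem, Theorem 4.9.17 of Ref.~\onlinecite{ethier1986}). This applies here, since the drift is smooth and monotone. Hence $p_0=q/\int q$ is a stationary density for $r=0$. It is the only one. Indeed, the distance between two solutions driven by the same noise is nonincreasing. If one of them is stationary, it spends infinite time in some bounded interval, and $V''>0$ forces the distance to zero.

\emph{Step 3: mass near $R_j$.} Let $r>0$. Write $R=R_j$, $w=R/j$ and $M(\ell)=\operatorname{Prob}(|X|\geqslant\ell)$. By construction,
\begin{align}
V'(x)&\leqslant2R/j^2&&\text{on }[R/2,R],\label{eq:slow}\\
V'(x)/x&\geqslant j^2/2&&\text{on }[R+w,jR].\label{eq:fast}
\end{align}
Equation~(\ref{eq:tail}) gives
\begin{equation}
M(\ell)\leqslant C\ell^{-\alpha}/r .
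\label{eq:M}
\end{equation}
Use Eqs.~(\ref{eq:tail}) and~(\ref{eq:fast}) on $[R+w,jR]$, and Eq.~(\ref{eq:M}) beyond $jR$. This yields
\begin{equation}
rM(R+w)\leqslant CR^{-\alpha}\left(rj^{-2}+j^{-\alpha}\right).
\label{eq:upper}
\end{equation}

For a lower bound, take a smooth even $f$ with $0\leqslant f\leqslant1$, equal to $0$ for $|x|\leqslant R-w$ and to $1$ for $|x|\geqslant R$. We may require $|f'|\leqslant2/w$ and $|f''|\leqslant C/w^2$. Then $|\Lambda f|\leqslant Cw^{-\alpha}\leqslant C/j$ everywhere, and $|V'f'|\leqslant4/j$ by Eq.~(\ref{eq:slow}). For $|x|\leqslant R/2$ we have $f=f'=0$ and, with $\kappa=c_\alpha/\alpha$,
\[
\Lambda f(x)\geqslant\kappa\left[(R-x)^{-\alpha}+(R+x)^{-\alpha}\right]\geqslant2\kappa R^{-\alpha}.
\]
Since $R^{-\alpha}\leqslant1/j$, Eq.~(\ref{eq:weak}) gives
\[
rM(R-w)\geqslant r\langle f\rangle\geqslant2\kappa R^{-\alpha}-\frac CjM(R/2).
\]
Subtracting Eq.~(\ref{eq:upper}) and using Eq.~(\ref{eq:M}), we get
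\begin{multline}
r\,[M(R-w)-M(R+w)]\\
\geqslant R^{-\alpha}\left[2\kappa-C\left(\frac1{jr}+\frac r{j^2}+\frac1{j^\alpha}\right)\right].
\label{eq:mass}
\end{multline}
The last bracket exceeds $\kappa$ for all large $j$, uniformly for $r$ in compact subsets of $(0,\infty)$.

\emph{Step 4: modes.} The stationary state has a smooth density on $x\neq0$. Indeed, the symbol $ikV'(x)-|k|^\alpha$ of Eq.~(\ref{eq:fp}) is elliptic of order $\max(1,\alpha)$ there, and the low-frequency part of $\Lambda$ maps finite measures to smooth functions. Solutions of an elliptic pseudodifferential equation are smooth wherever the source is smooth, see Sec.~18.1 of Ref.~\onlinecite{hormander1985}.

By Eq.~(\ref{eq:mass}) and symmetry, for large $j$ some point of $[R-w,R+w]$ has
\[
p_r\geqslant\frac{\kappa j}{4r}R^{-1-\alpha}.
\]
By Eq.~(\ref{eq:M}), each of the intervals $[R/2,3R/4]$ and $[5R/4,3R/2]$ contains a point with $p_r\leqslant CR^{-1-\alpha}/r$. For large $j$, the maximum of $p_r$ between these two points is thus a mode of contrast at least $j/C$. The intervals $[R_j/2,3R_j/2]$ are disjoint, which proves part (a) of Result 2.

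For part (b), keep only $N$ factors $m_j$. Take their indices so large that $j/C>\max(\Gamma,1)$ and that the bracket in Eq.~(\ref{eq:mass}) exceeds $\kappa$ on $[r_1,r_2]$. Add a last factor $m_\infty(x/R_\infty)$ with $R_\infty$ large. Here $m_\infty$ is smooth, even, nonincreasing on $y>0$, equal to $1$ for $|y|\leqslant1$ and equal to $y^{-2}$ for $|y|\geqslant2$. The corresponding $\nu_\infty$ also obeys Eq.~(\ref{eq:symbol}), so Steps 2--4 are unchanged. For large $x$ the force is $A(x)\,x^2/R_\infty^2$, which is comparable to $x^3$. This proves part (b).

\end{document}
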